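\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Unbdd{\mathcal U}
\def\Project{\mathcal P}
\def\Linear{\mathcal L}
\def\Class{\mathcal H}
\def\Tree{\mathcal T}
\def\Quotient#1{#1/\mathord\sim}
\def\Aut{\operatorname{Aut}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\setsep{\,:\,}
\def\gen#1{\langle#1\rangle}
\def\genp#1{\langle#1\rangle^+}
\def\abs#1{\lvert#1\rvert}
\def\norm#1{\lVert#1\rVert}

\begin{document}

\title[Periodic and torsion-free groups]{Periodic and torsion-free groups\\ with the same geometry at infinity}
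\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely generated infinite $p$-group, a finitely generated torsion-free group, and a bijection between them which changes distances in the ball of radius $r$ by $o(r)$. The two groups have isometric asymptotic cones for every scaling sequence. Their spaces of unbounded subsets, in the sense of Kr\"on, Lehnert, Seifter and Teufl, are isometric as well, although only one of the groups has a non-empty linear boundary. The bijection is bi-Lipschitz, with constant as close to $1$ as desired, up to an additive error which may be prescribed to grow arbitrarily slowly. The error cannot be dropped, since periodicity is determined by the unlabelled Cayley graph.

We also show that quasi-isometric groups can have non-homeomorphic linear and projective boundaries, and we find the least possible distance between antipodal points of a linear boundary.
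\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{section:introduction}

Many algebraic properties of a finitely generated group can be recognized from far away. The classical instance is virtual nilpotence, by Gromov's theorem on polynomial growth~\cite{gromov}; see \cite[Chapter~IV]{delaharpe} for others. The status of torsion is much less clear. Recall that a group is \emph{periodic} if each of its elements has finite order.

In 2000 Erschler~\cite{dyubina} showed that being virtually torsion-free is not preserved by quasi-isometries. Her examples are wreath products and all of them contain elements of infinite order. Whether a periodic group can be quasi-isometric to a non-periodic group is an old question which, as far as we know, is still open. In 2009 Ol'shanskii, Osin and Sapir~\cite{oos} exhibited periodic groups which have a real tree as one of their asymptotic cones. Such a group resembles a free group, but only along a carefully chosen sequence of scales. In 2011 Cornulier~\cite{cornulier2011,cornulier2019} introduced a relation which compares two groups at all large scales at once. It is called sublinear bi-Lipschitz equivalence, and it arises when the additive constant of a quasi-isometry is replaced by a sublinear function of the distance to the origin.

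Kr\"on, Lehnert, Seifter and Teufl~\cite{klst} turned the elements of infinite order into a geometric object. To a metric space $X$ they attach a complete metric space $(\Quotient{\Unbdd_X},t)$, whose points are the unbounded subsets of $X$ up to sublinear closeness. For a finitely generated group $G$, the infinite cyclic subsemigroups and subgroups determine two closed subsets of this space, the \emph{linear boundary} $\Linear G$ and the \emph{projective boundary} $\Project G$. These are computed for nilpotent groups in \cite[Theorem~6.1]{klst}, and they are empty precisely when $G$ is periodic. The ambient space depends only on the geometry of $G$, whereas the boundaries are defined through the group law. They are called quasi-isometric invariants in \cite{klst}, but what is proved there (Lemma~5.3) is that they do not depend on the word metric of a given group. It remains to ask how much of the boundary is determined by the geometry. The most basic case of this problem is whether the geometry decides if the boundary is empty.

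Our main result (Theorem~\ref{theorem:main}) shows that the space $(\Quotient{\Unbdd_G},t)$ does not decide this, and neither does the family of all asymptotic cones, even up to isometry. Let $p$ be an odd prime, let $\eps>0$, and let $u$ be an unbounded, non-decreasing function. We find a $p$-group $P$, a torsion-free group $T$, both infinite and generated by two elements, and a bijection $f\colon P\to T$ such that
\[ \abs{d_T(f(g),f(h))-d_P(g,h)}\le \eps\, d_P(g,h)+u(r) \]
for all $g,h$ in the ball of radius $r$. At the same time the left-hand side is $o(r)$. In particular, periodicity is not an invariant of sublinear bi-Lipschitz equivalence, however slowly the error is required to grow.

Both groups are central extensions of one periodic group. The kernel is $\bigoplus_k\Z/n_k\Z$ for $P$ and $\Z$ for $T$. If integers are written in the mixed base $n_0,n_1,\dotsc$, the two kernels differ only in that one of them adds with carries. We arrange the word metric so that the cost of a carry is negligible compared with the distance one has to travel to cause it. The ingredients have a history. Torsion-free central extensions of periodic groups go back to Adian~\cite{adian}. Central extensions by sums of rapidly growing cyclic groups were used to study asymptotic cones in \cite{erschlerosin,oos}. Lipschitz coordinates on central extensions appear in \cite{gersten,frigeriosisto}.

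Two limitations should be stated plainly. Our bijection is not a quasi-isometry, so the old question mentioned above is not settled here. Moreover, all infinite cyclic subgroups of $T$ are distorted.

\vspace{2mm}

Here is an outline of the sections.
\begin{compactitem}
\item Section~\ref{section:isometries} recalls the boundaries and introduces asymptotic isometries.
\item Section~\ref{section:carries} compares two quotients of a group whose centre has infinitely many Lipschitz coordinates.
\item Section~\ref{section:main} contains the main result. The group to which the comparison is applied is built in Appendix~\ref{appendix:extension}.
\item In Section~\ref{section:quasi-iso} we show that the homeomorphism types of $\Linear G$ and $\Project G$ are not quasi-isometry invariants (Theorem~\ref{theorem:qi}).
\item Section~\ref{section:graphs} treats graphs. Groups with isomorphic Cayley graphs are simultaneously periodic or non-periodic (Corollary~\ref{corollary:cayley}), so the error term of the main result is needed.
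\item In Section~\ref{section:antipodes} we determine the infimum of the distances between antipodal boundary points (Theorem~\ref{theorem:antipodes}), which was left open in \cite{klst,kls}.
\end{compactitem}

\section{Asymptotic isometries}
\label{section:isometries}

Let $(X,d)$ be a metric space with reference point $o$ and write $\abs x=d(o,x)$. For unbounded sets $R,S\subseteq X$, let $s^+(R,S)$ be the infimum of those $\alpha\ge0$ for which there is a constant $a$ with the following property: for every $y\in S$ some $x\in R$ satisfies
\[ d(x,y)\le\alpha\abs x+a. \]
Put $s(R,S)=\max\{s^+(R,S),s^+(S,R)\}$ and $t=\sqrt s$. By \cite[Section~2]{klst}, $t$ is a pseudometric on the family $\Unbdd_X$ of unbounded sets and does not depend on $o$. We write $R\sim S$ if $t(R,S)=0$. A quasi-isometry $X\to Y$ induces a bi-Lipschitz bijection $\Quotient{\Unbdd_X}\to\Quotient{\Unbdd_Y}$, see \cite[Theorem~3.3]{klst}.

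Finitely generated groups carry a word metric and the reference point $1$. A quotient group is always equipped with the image of the given generating set. When several groups are present, we indicate the group by a subscript, as in $\abs g_G$ or $d_G$. Set $\genp g=\{g^n\setsep n\ge0\}$. The boundaries $\Linear G$ and $\Project G$ are the closures in $\Quotient{\Unbdd_G}$ of the classes of the sets $\genp g$ and $\gen g$, respectively, where $g$ runs through the elements of infinite order. Replacing $g$ by a positive power does not change these classes. Kr\"on, Lehnert and Stein~\cite{kls} proved that
\begin{equation}\label{equation:half}
s(\genp g,\genp{g^{-1}})\ge\tfrac12
\end{equation}
for every element $g$ of infinite order in a finitely generated group.

\begin{definition}
A bijection $f\colon X\to Y$ of metric spaces is an \emph{asymptotic isometry} if for every $\delta>0$ there is a constant $C$ such that
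\[ \abs{d_Y(f(x),f(y))-d_X(x,y)}\le\delta\max\{\abs x,\abs y\}+C \]
for all $x,y\in X$.
\end{definition}

\begin{proposition}\label{proposition:induced}
An asymptotic isometry $f\colon X\to Y$ induces an isometry from $(\Quotient{\Unbdd_X},t)$ onto $(\Quotient{\Unbdd_Y},t)$. For every sequence $r_i\to\infty$ and every non-principal ultrafilter, it also induces an isometry between the corresponding asymptotic cones based at $o$ and $f(o)$.
\end{proposition}

\begin{proof}
Use $f(o)$ as the reference point of $Y$ and let $\delta<1$. Taking $y=o$ gives
\[ (1-\delta)\abs x-C\le\abs{f(x)}\le(1+\delta)\abs x+C. \]
Hence $f^{-1}$ is an asymptotic isometry too, and both maps preserve unboundedness. If $d_X(x,y)\le\alpha\abs x+a$, then $\abs y\le(1+\alpha)\abs x+a$ and so
\[ d_Y(f(x),f(y))\le\frac{\alpha+\delta(1+\alpha)}{1-\delta}\,\abs{f(x)}+a', \]
where $a'$ does not depend on $x$ and $y$. Letting $\delta\to0$ we get $s^+(f(R),f(S))\le s^+(R,S)$. The same argument for $f^{-1}$ gives equality.

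A point of the asymptotic cone of $X$ is represented by a sequence $(x_i)$ with $\abs{x_i}=O(r_i)$. For two such sequences, $d_Y(f(x_i),f(y_i))-d_X(x_i,y_i)=o(r_i)$. Thus $(x_i)\mapsto(f(x_i))$ preserves distances, and $f^{-1}$ induces its inverse.
\end{proof}

\section{Carries in central extensions}
\label{section:carries}

\begin{definition}\label{definition:basis}
Let $E$ be a finitely generated group. Suppose that $e_0,e_1,\dotsc$ is a basis of a free abelian, central subgroup $Z$ of $E$, and let $\xi_k\colon Z\to\Z$ be the coordinate belonging to $e_k$. We call $e_0,e_1,\dotsc$ a \emph{Lipschitz basis} if
\[ \abs{\xi_k(z)}\le\abs z_E \]
for all $z\in Z$ and all $k\ge0$.
\end{definition}

Throughout this section we fix such a group $E$ and such a basis. Lengths and distances without subscript refer to $E$.

\begin{lemma}\label{lemma:coordinates}
For each $k$ there is a $1$-Lipschitz function $\theta_k\colon E\to\Z$ such that $\theta_k(1)=0$ and $\theta_k(xz)=\theta_k(x)+\xi_k(z)$ for all $x\in E$ and $z\in Z$.
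\end{lemma}

\begin{proof}
For $z\in Z$ we have $\xi_k(z)+d(z,x)\ge-\abs z+d(z,x)\ge-\abs x$. Therefore
\[ \theta_k(x)=\min\{\xi_k(z)+d(z,x)\setsep z\in Z\} \]
is a well-defined integer, and $\theta_k(1)=0$. A minimum of $1$-Lipschitz functions is $1$-Lipschitz. The last property holds because $d(zz',xz')=d(z,x)$ for central $z'$.
\end{proof}

Let $0<\eps\le\frac14$ and let $u\colon[0,\infty)\to[0,\infty)$ be non-decreasing and unbounded. Put $\ell_k=\abs{e_{k+1}}\ge1$ and choose positive integers $n_0,n_1,\dotsc$ with
\begin{equation}\label{equation:choice}
\frac{\ell_k}{n_k}\le\frac{\eps}{2^{k+1}}
\qquad\text{and}\qquad
\ell_0+\dotsb+\ell_k\le u\Bigl(\frac{n_k}{18}\Bigr).
\end{equation}
For each $k$, every sufficiently large $n_k$ will do. Note that $n_k\ge8$ and $n_k\to\infty$. Define
\[ M=\gen{e_k^{n_k}\setsep k\ge0},\qquad M'=\gen{e_k^{n_k}e_{k+1}^{-1}\setsep k\ge0},
\qquad P=E/M,\qquad T=E/M'. \]
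The group $Z/M$ is the direct sum of the groups $\Z/n_k\Z$. The group $Z/M'$ is generated by $e_0$, and the homomorphism
\begin{equation}\label{equation:chi}
\chi=\xi_0+n_0\xi_1+n_0n_1\xi_2+\dotsb\colon Z\to\Z
\end{equation}
vanishes on $M'$ and maps $e_0$ to $1$. Hence $\chi$ identifies $Z/M'$ with $\Z$.

The \emph{$k$-th carry} of $x\in E$ is the integer
\[ c_k(x)=\Bigl\lfloor\frac{\theta_k(x)}{n_k}+\frac12\Bigr\rfloor. \]
Since $\abs{\lfloor a+\frac12\rfloor}\le2\abs a$ for real $a$, and $\abs{\theta_k(x)}\le\abs x$, we have
\begin{equation}\label{equation:carry}
\abs{c_k(x)}\le 2\abs x/n_k.
\end{equation}
In particular, $c_k(x)=0$ if $n_k>2\abs x$. So we may define a map $\Phi\colon E\to E$ by
\[ \Phi(x)=x\prod_{k\ge0}e_{k+1}^{-c_k(x)}. \]

\begin{lemma}\label{lemma:bijection}
The map $\Phi$ is bijective and sends each coset $xM$ onto the coset $\Phi(x)M'$. Consequently, it induces a bijection $f\colon P\to T$ with $f(1)=1$.
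\end{lemma}

\begin{proof}
Let $y\in E$. Any preimage of $y$ has the form $x=y\prod_ke_{k+1}^{b_k}$, where almost all of the integers $b_k$ vanish. Put $b_{-1}=0$. Then $\theta_k(x)=\theta_k(y)+b_{k-1}$, so that $\Phi(x)=y$ if and only if
\[ b_k=\Bigl\lfloor\frac{\theta_k(y)+b_{k-1}}{n_k}+\frac12\Bigr\rfloor \]
for all $k\ge0$. This recursion has exactly one solution, and the solution satisfies $\abs{b_k}\le2(\abs y+\abs{b_{k-1}})/n_k$. By induction $\abs{b_k}\le4\abs y/n_k\le\abs y$. Hence almost all $b_k$ vanish, and $y$ has exactly one preimage.

Multiplying $x$ by $e_k^{\pm n_k}$ changes $c_k(x)$ by $\pm1$ and leaves the other carries unchanged. Therefore
\[ \Phi(xe_k^{\pm n_k})=\Phi(x)\,(e_k^{n_k}e_{k+1}^{-1})^{\pm1}, \]
which proves that $\Phi(xM)=\Phi(x)M'$.
\end{proof}

\begin{proposition}\label{proposition:carries}
The bijection $f\colon P\to T$ is an asymptotic isometry. If $g,h\in P$ have length at most $r$, then
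\[ \abs{d_T(f(g),f(h))-d_P(g,h)}\le\eps\,d_P(g,h)+u(r). \]
\end{proposition}

\begin{proof}
By \eqref{equation:choice} and \eqref{equation:carry} we have $d(x,\Phi(x))\le2\eps\abs x$, and hence
\begin{equation}\label{equation:length}
\tfrac12\abs x\le\abs{\Phi(x)}\le\tfrac32\abs x.
\end{equation}
For $x,y\in E$ write
\[ \Phi(x)^{-1}\Phi(y)=x^{-1}y\,\zeta(x,y),\qquad\text{where}\qquad
\zeta(x,y)=\prod_{k\ge0}e_{k+1}^{c_k(x)-c_k(y)}. \]
Assume that $\abs x\le r$ and $\abs y\le9r$. The $k$-th exponent has absolute value at most $d(x,y)/n_k+1$, and it vanishes unless $n_k\le18r$. By the second condition in \eqref{equation:choice}, applied to the largest such index, the sum of the $\ell_k$ with $n_k\le18r$ is at most $u(r)$. Thus
\begin{equation}\label{equation:zeta}
\abs{\zeta(x,y)}\le\eps\,d(x,y)+u(r).
\end{equation}

Now let $g,h\in P$ have length at most $r$ and choose a lift $x\in E$ of $g$ with $\abs x\le r$. We use two lifts of $h$. The first one, $y_1$, is chosen such that $d(x,y_1)=d_P(g,h)$. Then $\abs{y_1}\le3r$. The second one, $y_2$, is chosen such that $d(\Phi(x),\Phi(y_2))=d_T(f(g),f(h))$, which is possible by Lemma~\ref{lemma:bijection}. By \eqref{equation:length} this distance is at most $3r$. Hence $\abs{\Phi(y_2)}\le\frac92r$ and $\abs{y_2}\le9r$. Applying \eqref{equation:zeta} to both lifts yields
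\begin{align*}
d_T(f(g),f(h))&\le d(\Phi(x),\Phi(y_1))\le(1+\eps)\,d_P(g,h)+u(r),\\
d_T(f(g),f(h))&\ge(1-\eps)\,d(x,y_2)-u(r)\ge(1-\eps)\,d_P(g,h)-u(r).
\end{align*}
This is the asserted inequality.

To see that $f$ is an asymptotic isometry, we measure $\zeta$ in the two quotients. The choice of $y_1$ and $y_2$ gives
\[ -\abs{\zeta(x,y_2)}_P\le d_T(f(g),f(h))-d_P(g,h)\le\abs{\zeta(x,y_1)}_T. \]
Let $Q$ be one of the groups $P$ and $T$. It suffices to show that $\abs{\zeta(x,y)}_Q=o(r)$, uniformly for $\abs x\le r$ and $\abs y\le9r$.

For fixed $k$, the limit of $\abs{e_k^a}_Q/a$ as $a\to\infty$ exists by subadditivity, and it is $0$. This is clear in $P$, where $e_k$ has finite order. In $T$ we have $e_k^{n_k\dotsm n_j}=e_{j+1}$ for all $j\ge k$, so the limit is at most $\ell_j/n_j$, which tends to $0$. By \eqref{equation:carry}, the $k$-th exponent in $\zeta(x,y)$ has absolute value at most $20r/n_k$. For every fixed $K$ we obtain
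\[ \abs{\zeta(x,y)}_Q
\le\sum_{k<K}\max_{\abs a\le3r}\abs{e_{k+1}^a}_Q+20r\sum_{k\ge K}\frac{\ell_k}{n_k}
\le o(r)+5\cdot2^{-K}r. \]
As $K$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}
If $a$ is a generator and $x$ and $xa$ have the same carries, then $\Phi(xa)=\Phi(x)a$. So $f$ respects even the edge labels of the Cayley graphs, except at edges across which some $\theta_k$ passes an odd multiple of $n_k/2$. There it jumps by $e_{k+1}^{\pm1}$. These jumps are the only source of the additive error.
\end{remark}

\section{Periodic and torsion-free groups}
\label{section:main}

\begin{theorem}\label{theorem:main}
Let $H$ be a non-cyclic, torsion-free hyperbolic group with a fixed finite generating set, for instance the free group of rank two. Let $p$ be an odd prime, let $\eps>0$, and let $u\colon[0,\infty)\to[0,\infty)$ be non-decreasing and unbounded. Then there are infinite quotients $P$ and $T$ of $H$ and a bijection $f\colon P\to T$ with $f(1)=1$ such that the following statements hold.
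\begin{compactenum}[\normalfont(a)]
\item The order of every element of $P$ is a power of $p$.
\item The group $T$ is torsion-free. It has an infinite cyclic, central subgroup with periodic quotient.
\item For all $r\ge0$ and all $g,h\in P$ of length at most $r$,
\[ \abs{d_T(f(g),f(h))-d_P(g,h)}\le\eps\,d_P(g,h)+u(r). \]
\item The map $f$ is an asymptotic isometry.
\end{compactenum}
\end{theorem}

The proof combines Section~\ref{section:carries} with Proposition~\ref{proposition:extension} of the appendix.

\begin{proof}
We may assume that $\eps\le\frac14$. Proposition~\ref{proposition:extension} provides a quotient $E$ of $H$ and a Lipschitz basis of a central subgroup $Z$ with the following property. Every element of $E$ is conjugate to an element $w^jz$, where $j\in\Z$, $z\in Z$, and $w\in E$ satisfies
\begin{equation}\label{equation:root}
w^N\in Z\qquad\text{and}\qquad\xi_0(w^N)\equiv1\pmod p
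\end{equation}
for some power $N$ of $p$. In particular, $E/Z$ is a $p$-group. Choose powers $n_k$ of $p$ which satisfy \eqref{equation:choice}, and let $P$, $T$ and $f$ be as in Section~\ref{section:carries}. Statements (c) and (d) are Proposition~\ref{proposition:carries}.

The group $P$ is an extension of $E/Z$ by $\bigoplus_k\Z/n_k\Z$. Hence it is infinite and (a) holds. The group $T$ is a central extension of $E/Z$ by $Z/M'\cong\Z$. Suppose that an element $w^jz$ as above has finite order in $T$. Its $N$-th power $(w^N)^jz^N$ lies in $Z$, and must therefore lie in the kernel of the homomorphism $\chi$ of \eqref{equation:chi}. Thus
\[ j\,\chi(w^N)+N\chi(z)=0. \]
Since $p$ divides $n_0$, we have $\chi\equiv\xi_0\pmod p$. So $\chi(w^N)$ is prime to $p$ by \eqref{equation:root}, and $N$ divides $j$. Then $w^jz$ belongs to $Z$, and its image in $T$ is a torsion element of $Z/M'$, hence trivial. This proves (b).
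\end{proof}

\begin{corollary}\label{corollary:main}
There are an infinite periodic group $P$ and a torsion-free group $T$, both generated by two elements, with the following properties.
\begin{compactitem}
\item For every scaling sequence and every non-principal ultrafilter, the asymptotic cones of $P$ and $T$ are isometric.
\item The metric spaces $(\Quotient{\Unbdd_P},t)$ and $(\Quotient{\Unbdd_T},t)$ are isometric.
\item The boundaries $\Linear P$ and $\Project P$ are empty, whereas $\Linear T$ has two points and $\Project T$ has one.
\end{compactitem}
\end{corollary}

\begin{proof}
The first two statements follow from Theorem~\ref{theorem:main} and Proposition~\ref{proposition:induced}. Let $z$ generate the central subgroup in Theorem~\ref{theorem:main}~(b). Every non-trivial $g\in T$ has a positive power which is a non-zero power of $z$. Hence $\genp g$ is equivalent to $\genp z$ or to $\genp{z^{-1}}$, and $\gen g\sim\gen z$. The two forward orbits are inequivalent by \eqref{equation:half}.
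\end{proof}

\begin{remark}
If $\eps<1$ and $u$ is sublinear, then by statement (c) the map $f$ is a sublinear bi-Lipschitz equivalence in the sense of \cite{cornulier2019}. One may take for $u$ an iterated logarithm, or a function which grows more slowly than every unbounded, non-decreasing computable function. If $H$ has property~(T), then so have $P$ and $T$.
\end{remark}

\section{Boundaries of quasi-isometric groups}
\label{section:quasi-iso}

For the topology of the boundaries, as opposed to their non-emptiness, invariance fails already for quasi-isometries. We use a group introduced by Leary and Minasyan~\cite{learyminasyan}. The rotation
\[ A=\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix} \]
has infinite order, since its eigenvalues are not algebraic integers. It maps the subgroup $L=\gen{(2,-1),(1,2)}$ of $\Z^2$ onto $\gen{(2,1),(-1,2)}$, and both subgroups have index $5$. Let
\[ G=\gen{\Z^2,b\mid bvb^{-1}=Av\text{ for }v\in L}. \]
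This group acts on its Bass--Serre tree $\Tree$, which is regular of degree $10$. It also acts on $\R^2$, where $\Z^2$ acts by translations and $b$ acts by $A$. The vertex stabilizers are the conjugates of $\Z^2$, and each of them acts on the plane as a lattice of translations. Therefore the action on $\R^2\times\Tree$ is proper and cocompact, and $G$ is quasi-isometric to $\Z^2\times F_2$, where $F_2$ is free of rank two.

\begin{theorem}\label{theorem:qi}
The spaces $\Linear G$ and $\Project G$ have isolated points, whereas $\Linear(\Z^2\times F_2)$ and $\Project(\Z^2\times F_2)$ have none. Hence neither boundary is a quasi-isometry invariant up to homeomorphism, even among finitely presented $\mathrm{CAT}(0)$ groups.
\end{theorem}

\begin{proof}
Let $g=(v,x)$ be a non-trivial element of $\Z^2\times F_2$. There is a constant $c>0$ with $\abs{g^n}\ge c\abs n$ for all $n$. Choose $e\in\Z^2\setminus\R v$ and put $g_m=(mv+e,x^m)$ for $m\ge1$. Then $d(g_m^n,g^{mn})=O(\abs n)$ uniformly in $m$, and hence $s(\genp{g_m},\genp g)=O(1/m)$. On the other hand, the distance from $g_m^n$ to $\gen g$ grows linearly in $\abs n$, as one sees by projecting to $\R^2/\R v$. So $\genp{g_m}\not\sim\genp g$. The same holds for $\gen{g_m}$ and $\gen g$. An isolated point of a boundary would have to belong to the dense subset defining it. Thus there is none.

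For $G$ we compute with the orbit of $o=(0,v_0)$ in $\R^2\times\Tree$, where $v_0$ is the vertex fixed by $\Z^2$. We have $b^no=(0,v_n)$, where $(v_n)_{n\in\Z}$ is the axis of $b$ in $\Tree$. Let $h\in G$ have infinite order and suppose that $s(\genp bo,\genp ho)<1$. Then there are $\alpha<1$ and $a\ge0$ such that for each $m\ge0$ some $n=n(m)\ge0$ satisfies
\[ d(h^mo,b^no)\le\alpha n+a. \]
The action is proper, so $n(m)\to\infty$. In the tree, the geodesics from $v_0$ to $v_n$ and to $h^mv_0$ share an initial segment of length at least $(1-\alpha)n-a$. It follows that $h$ acts hyperbolically on $\Tree$ and has the same attracting end as $b$. Hence there is $j>0$ with $hv_n=v_{n+j}$ for large $n$. The element $b^{-j}h$ fixes a vertex and thus acts on $\R^2$ by a translation. So $h$ has linear part $A^j\ne1$, and its orbits in $\R^2$ are bounded. This shows that $\genp ho$ and $\genp bo$ are at finite Hausdorff distance. The open unit ball about the class of $\genp bo$ therefore contains no other point of a dense subset of the boundary, and this class is isolated.

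If $s(\gen bo,\gen ho)<1$, the same argument shows that $h$ is hyperbolic and that both ends of its axis are ends of the axis of $b$. The two axes coincide, the linear part of $h$ is again non-trivial, and $\gen ho\sim\gen bo$.
\end{proof}

\section{Boundaries of graphs}
\label{section:graphs}

In \cite[Section~7]{klst} a boundary $\Linear_\Gamma X$ is attached to a connected graph $X$ and a group $\Gamma\le\Aut X$. It is built from the unbounded orbits of elements of $\Gamma$, and it is non-empty if and only if such an orbit exists. We show that, in the locally finite and cocompact case, the answer does not depend on $\Gamma$. The underlying idea belongs to Willis' theory of tidy subgroups~\cite{willis}; compare also M\"oller's graph-theoretic account~\cite{moeller}. We give a direct argument.

\begin{theorem}\label{theorem:graphs}
Let $X$ be a connected, locally finite graph and let $\Gamma\le\Aut X$ have finitely many orbits of vertices. If some automorphism of $X$ has an unbounded orbit, then so has some element of $\Gamma$.
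\end{theorem}

\begin{proof}
Let $g\in\Aut X$ have the unbounded orbit $v_i=g^iv_0$, $i\in\Z$. These vertices are pairwise distinct. Call a sequence $(y_0,\dotsc,y_m)$ of vertices \emph{straight} if it is the image of $(v_0,\dotsc,v_m)$ under an automorphism of $X$. Every block of consecutive $v_i$ is straight.

Let $O_m$ be the orbit of $v_1$ under the group of all automorphisms which fix each of $v_{-m},\dotsc,v_0$. By local finiteness, $O_0\supseteq O_1\supseteq\dotsb$ are finite sets. Choose $r$ such that $O_m=O_r$ for all $m\ge r$.

We claim that a sequence $y_0,y_1,\dotsc$ in which every block of $r+2$ consecutive terms is straight has only straight initial segments. Suppose that $(y_0,\dotsc,y_m)$ is straight for some $m\ge r$. After applying an automorphism we may assume that it equals $(v_{-m},\dotsc,v_0)$. Since $(y_{m-r},\dotsc,y_{m+1})$ is straight, it is the image of $(v_{-r},\dotsc,v_1)$ under an automorphism. Thus $y_{m+1}\in O_r=O_m$, and $(y_0,\dotsc,y_{m+1})$ is straight. This proves the claim.

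The tuples $(v_i,\dotsc,v_{i+r})$ all have the same diameter, so they lie in finitely many $\Gamma$-orbits. After shifting the indices we find $n\ge1$ and $\gamma\in\Gamma$ with $\gamma v_l=v_{l+n}$ for $0\le l\le r$. Define $y_{an+l}=\gamma^av_l$ for $a\ge0$ and $0\le l<n$. Then $y_{l+n}=\gamma y_l$ for all $l\ge0$, and by induction $y_l=v_l$ for $0\le l\le n+r$. Every block of $r+2$ consecutive terms is therefore the image, under a power of $\gamma$, of a block of $(v_0,\dotsc,v_{n+r})$. By the claim the vertices $y_l$ are pairwise distinct. In particular, the $\gamma$-orbit of $v_0$ is infinite and hence unbounded.
\end{proof}

\begin{corollary}\label{corollary:cayley}
Suppose that two finitely generated groups have isomorphic unlabelled Cayley graphs with respect to some finite generating sets. If one of them is periodic, then so is the other.
\end{corollary}

\begin{proof}
Both groups act freely and transitively on the vertices of the same graph. An element has an unbounded orbit if and only if it has infinite order.
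\end{proof}

\begin{remark}
For $\eps<\frac12$, a bijection which satisfies the inequality of Theorem~\ref{theorem:main}~(c) with $u=0$ preserves adjacency in both directions. By the corollary, no such bijection exists between a periodic and a non-periodic group. The case left open is that of a bounded additive error, or of a large bi-Lipschitz constant.
\end{remark}

\section{Antipodal points}
\label{section:antipodes}

The smallest upper bound for a value of $s(\genp g,\genp{g^{-1}})$ obtained in \cite{kls} is $\frac{12}{17}$. We show that the lower bound \eqref{equation:half} is attained. Once more we use a central subgroup whose word metric is governed by expansions in a rapidly growing base. The group is a central product of two groups of the kind considered by Hall~\cite{hall}.

\begin{theorem}\label{theorem:antipodes}
There are a solvable group with a generating set of four elements and a central element $z$ of infinite order such that $s(\genp z,\genp{z^{-1}})=\frac12$.
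\end{theorem}

\begin{proof}
For $k\ge1$ put $N_k=2^{k^2-1}$, and let $\bar k\in\{0,1\}$ be the parity of $k$. Let $V$ be the group of finitely supported functions $\{0,1\}\times\Z\to\Z$. Using the bilinear form
\[ \beta(\phi,\psi)=\sum_{k\ge1}N_k\sum_{i\in\Z}\phi(\bar k,i)\,\psi(\bar k,i+k), \]
define a group structure on $V\times\Z$ by $(\phi,m)(\psi,n)=(\phi+\psi,m+n+\beta(\phi,\psi))$. For $\iota\in\{0,1\}$, the shift of the line $\{\iota\}\times\Z$ preserves $\beta$ and so defines an automorphism $b_\iota$. Let $G=(V\times\Z)\rtimes\gen{b_0,b_1}$, a solvable group. Put $z=(0,1)$ and $a_\iota=(\delta_{(\iota,0)},0)$. The element $z$ is central, and $z^{N_k}$ is the commutator of $a_{\bar k}$ and $b_{\bar k}^ka_{\bar k}b_{\bar k}^{-k}$. As $N_1=1$, the group is generated by $a_0,a_1,b_0,b_1$. With respect to these generators,
\begin{equation}\label{equation:upper}
\abs{z^{N_k}}\le4k+4.
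\end{equation}

Consider a word of length $\ell$ which represents $z^m$. We say that a letter $a_\iota^{\pm1}$ \emph{acts at} $(\iota,i)$ if $i$ is the exponent sum of $b_\iota$ in the part of the word which precedes it. Then $m=\sum_kc_kN_k$, where $c_k$ is the signed number of pairs of letters such that, for some $i$, the earlier one acts at $(\bar k,i)$ and the later one at $(\bar k,i+k)$. In particular, $\sum_k\abs{c_k}\le\ell^2$. The exponents of the letters acting at a given place add up to zero. Two places therefore contribute nothing to $c_k$ unless four letters act at them alternately. In that case, since the total exponent sum of $b_{\bar k}$ is zero, the interval between the two places is traversed at least four times. So if $c_k\ne0$, the word contains at least $4k$ letters $b_{\bar k}^{\pm1}$.

Let $n$ be a large positive integer. Choose $k$ with $\frac12N_{k-1}<n\le\frac12N_k$ and put $m=N_k-n>0$. We claim that $\abs{z^m}\ge8k-4$. We may assume that $z^m$ is represented by a shortest word of length $\ell\le8k$. Subtracting $1$ from its coefficient $c_k$ gives an expansion
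\[ -n=\sum_jc_j'N_j\qquad\text{with}\qquad\sum_j\abs{c_j'}\le K=64k^2+1. \]
If $k$ is large, then $2KN_{j-1}<N_j$ for all $j\ge k-1$. Let $j$ be the largest index with $c_j'\ne0$. If $j\le k-2$, then $n\le KN_{k-2}<\frac12N_{k-1}$. If $j\ge k$, then $n\ge N_j-KN_{j-1}>\frac12N_k$. Both are impossible, so $j=k-1$. Thus $c_k=1$ and $c_{k-1}\ne0$. As $k$ and $k-1$ have different parity, we get $\ell\ge4k+4(k-1)$, as claimed.

Together with \eqref{equation:upper} this yields
\[ d(z^m,z^{-n})=\abs{z^{N_k}}\le\tfrac12\abs{z^m}+6. \]
Hence $s^+(\genp z,\genp{z^{-1}})\le\frac12$. The same bound holds with $z$ and $z^{-1}$ interchanged, because $\abs{z^{-i}}=\abs{z^i}$ for all $i$. Equality follows from \eqref{equation:half}.
\end{proof}

\appendix

\section{A central extension with a Lipschitz basis}
\label{appendix:extension}

We construct the group $E$ used in Theorem~\ref{theorem:main} by imposing relations $w^N=1$ one after another. Each relation gives rise to a new central coordinate. The main point is to extend the old coordinates at each step with almost no loss in their Lipschitz constants.

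Let $\Class$ be the class of non-elementary hyperbolic groups which have no element of order two and in which every virtually cyclic subgroup, finite or infinite, is cyclic. It contains all non-cyclic, torsion-free hyperbolic groups. In a group from $\Class$, every element of infinite order is a power of a \emph{primitive} element, by which we mean a generator of a maximal infinite cyclic subgroup.

Let $F$ be a free group of finite rank. We identify its elements with reduced words and write $\abs x$ for their length. If $H=F/R$, then $\abs x_H$ is the length of the image of $x$ in $H$. We need three known facts from small cancellation theory over hyperbolic groups. For (a) see \cite{delzantgromov} and \cite[Section~6]{coulon}. Statement (b) is the Cohen--Lyndon property~\cite{sun}, and (c) is the Greendlinger lemma of \cite[Lemmas~4.1 and~6.6]{olshanskii}.

\begin{theorem}\label{theorem:known}
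Let $H=F/R$ belong to $\Class$, let $w\in F$ represent a primitive element of $H$, and let $0<\eta,\mu<1$. There is a constant $D$ such that the following holds for all sufficiently large odd $N$, where $K$ denotes the normal closure of $w^N$ in $H$.
\begin{compactenum}[\normalfont(a)]
\item The group $H/K$ belongs to $\Class$. Each of its elements of finite order is conjugate to the image of a power of $w$ or of an element of finite order of $H$.
\item The group $K$ is freely generated by the elements $gw^Ng^{-1}$, where $g$ runs through a suitable set of representatives of the left cosets of $\gen wK$ in $H$.
\item Suppose that a non-empty word $x$ represents an element of $K$ and that all its non-empty subwords $v$ satisfy $\abs v_H>\eta\abs v$. Then some subword of $x$ is equal in $H$ to $a_0w^jb_0$, where $\abs{a_0},\abs{b_0}\le D$ and $(1-\mu)N\le\abs j\le N$.
\end{compactenum}
\end{theorem}

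In the next three lemmas $H=F/R$ and $w$ are as in this theorem. We write $R'$ for the normal closure of $R$ and $w^N$ in $F$, and put
\[ Y=R\cup Rw^N\cup Rw^{-N}. \]
By a \emph{character} of a normal subgroup of $F$ we mean a homomorphism to $\Z$ which is invariant under conjugation by $F$. Its norm $\norm\xi\in[0,\infty]$ is the least constant with $\abs{\xi(x)}\le\norm\xi\,\abs x$ for all non-trivial $x$ in its domain.

\begin{lemma}\label{lemma:extend}
Let $N$ be odd and sufficiently large. For every character $\xi$ of $R$ and every integer $q$, there is a unique character $\xi^q$ of $R'$ which extends $\xi$ and satisfies $\xi^q(w^N)=q$.
\end{lemma}

\begin{proof}
Lift the coset representatives of Theorem~\ref{theorem:known}~(b) to $F$. The corresponding elements $gw^Ng^{-1}$ freely generate a complement to $R$ in $R'$. Since $\xi$ is invariant under conjugation, it extends to a homomorphism $\xi^q\colon R'\to\Z$ with value $q$ on each of these elements. Any $x\in F$ can be written as $x=rgw^j$ with $r\in R'$ and a representative $g$. Then $xw^Nx^{-1}$ is conjugate to $gw^Ng^{-1}$ within $R'$, so $\xi^q(xw^Nx^{-1})=q$. As $R$ and the conjugates of $w^N$ generate $R'$, invariance and uniqueness follow.
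\end{proof}

\begin{lemma}\label{lemma:shorten}
Let $0<\eta<1$ and let $N$ be odd and sufficiently large. Then every non-trivial $x\in R'$ has a non-empty subword $v$ such that $avb\in Y$ for some $a,b\in F$ with $\abs a+\abs b\le\eta\abs v$.
\end{lemma}

\begin{proof}
If a non-empty subword satisfies $\abs v_H\le\eta\abs v$, take $a=1$ and let $b$ be a shortest word representing $v^{-1}$ in $H$. Assume that there is no such subword. Since $H$ is hyperbolic, there is $\tau>0$ with $\abs{w^j}_H\ge\tau\abs j$ for all $j$. Apply Theorem~\ref{theorem:known}~(c) with some $\mu\le\frac12$ such that $\mu\abs w\le\eta\tau/4$. We obtain a subword $v$ equal to $a_0w^jb_0$ in $H$. Put $a=a_0^{-1}$ and $b=b_0^{-1}w^{\pm N-j}$, where the sign is that of $j$. Then $avb\in Y$, and
\[ \abs a+\abs b\le2D+\eta\tau N/4,\qquad\abs v\ge\tau N/2-2D. \]
This implies the assertion for large $N$.
\end{proof}

\begin{lemma}\label{lemma:norm}
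Let $\delta>0$ and $p\ge1$, and let $N$ be odd and sufficiently large. For every character $\xi$ of $R$ with $\norm\xi\le1$ there is a real number $q^*$ such that
\[ \norm{\xi^q}\le\norm\xi+\delta \]
for all integers $q$ with $\abs{q-q^*}\le p$. If $\xi=0$, one can take $q^*=0$.
\end{lemma}

\begin{proof}
Choose $0<\eta<1$ such that $(C+\eta)(1+\eta)\le(C+\delta)(1-\eta)$ for all $C\in[0,1]$. Let $N$ be so large that Lemmas~\ref{lemma:extend} and~\ref{lemma:shorten} apply and $\eta\abs{w^N}_H\ge p$. Put $C=\norm\xi$.

For $y,y'\in Rw^N$ we have
\[ \abs{\xi(yw^{-N})-\xi(y'w^{-N})}=\abs{\xi(yy'^{-1})}\le C\abs y+C\abs{y'}. \]
Hence the closed intervals with centre $-\xi(yw^{-N})$ and radius $C\abs y$, for $y\in Rw^N$, intersect pairwise. They have a common point $q^*$, which is $0$ if $\xi=0$. If $\abs{q-q^*}\le p$ and $y\in Rw^N$, then
\[ \abs{\xi^q(y)}=\abs{\xi(yw^{-N})+q}\le C\abs y+p\le(C+\eta)\abs y. \]
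The bound $\abs{\xi^q(y)}\le(C+\eta)\abs y$ also holds on $R$ and, by inversion, on $Rw^{-N}$. So it holds on $Y$.

We prove $\abs{\xi^q(x)}\le(C+\delta)\abs x$ for $x\in R'$ by induction on $\abs x$. For $x\ne1$ write $x=x_1vx_2$, with $v$, $a$ and $b$ as in Lemma~\ref{lemma:shorten}. Then $x$ is the product of a conjugate of $avb$ and the element $x'=x_1a^{-1}b^{-1}x_2\in R'$. We have $\abs{x'}\le\abs x-(1-\eta)\abs v$, and therefore
\[ \abs{\xi^q(x)}\le(C+\eta)(1+\eta)\abs v+(C+\delta)\bigl(\abs x-(1-\eta)\abs v\bigr)
\le(C+\delta)\abs x.\qedhere \]
\end{proof}

\begin{proposition}\label{proposition:extension}
Let $H$ be a non-cyclic, torsion-free hyperbolic group with a fixed finite generating set, and let $p$ be an odd prime. Then $H$ has a quotient $E$ which contains a central subgroup $Z$ with a Lipschitz basis, such that the following holds. Every element of $E$ is conjugate to an element $w^jz$, where $j\in\Z$, $z\in Z$, and $w\in E$ satisfies $w^N\in Z$ and $\xi_0(w^N)\equiv1\pmod p$ for some power $N$ of $p$.
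\end{proposition}

\begin{proof}
Write $H=F/R_0$, where $F$ is free on the given generators, and enumerate $F=\{x_0,x_1,\dotsc\}$. We construct words $w_k$ and powers $N_k$ of $p$, and let $R_{k+1}$ be the normal closure of $R_k$ and $w_k^{N_k}$. At stage $k$ we require that
\begin{compactitem}
\item $H_k=F/R_k$ belongs to $\Class$,
\item every non-trivial element of finite order in $H_k$ is conjugate to a power of one of $w_0,\dotsc,w_{k-1}$,
\item characters $\xi_0,\dotsc,\xi_{k-1}$ of $R_k$ of norm at most $1-2^{-k}$ are given.
\end{compactitem}
These conditions hold for $k=0$. Suppose that they hold for $k$. Let $w_k$ represent a primitive element of $H_k$, chosen such that $x_k$ is a power of it if $x_k$ has infinite order in $H_k$. Let $N_k$ be a power of $p$ which is large enough for Theorem~\ref{theorem:known}~(a) and for Lemma~\ref{lemma:norm} with $\delta=2^{-k-1}$. Extend each of $\xi_0,\dotsc,\xi_{k-1}$ to $R_{k+1}$ by that lemma, always choosing $q\equiv1\pmod p$. Let $\xi_k$ be the extension of the zero character with $q=1$. All these characters have norm at most $1-2^{-k-1}$, so the conditions hold for $k+1$.

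Let $R=\bigcup_kR_k$ and put
\[ E=F/R_0[F,R],\qquad Z=R/R_0[F,R]. \]
Then $E$ is a quotient of $H$, and $Z$ is a central subgroup generated by the images $z_k$ of the words $w_k^{N_k}$. Each $\xi_j$ is now defined on $R$, has norm at most $1$, and vanishes on $R_0[F,R]$. It induces a homomorphism $\xi_j\colon Z\to\Z$. Every word representing an element of $Z$ lies in $R$, and so $\abs{\xi_j(z)}\le\abs z_E$.

By construction $\xi_k(z_k)=1$, and $\xi_j(z_k)=0$ for $j>k$. The homomorphism $(\xi_0,\xi_1,\dotsc)$ thus maps $Z$ to $\bigoplus_{j\ge0}\Z$ and sends the generators $z_0,z_1,\dotsc$ to a basis. Hence it is an isomorphism. The preimage of the standard basis is a Lipschitz basis with coordinates $\xi_j$.

Finally, $\xi_0(z_k)\equiv1\pmod p$ for all $k$. The element $x_k$ has finite order in $H_{k+1}$, so its image in $F/R=E/Z$ is conjugate to a power of one of $w_0,\dotsc,w_k$. This proves the last assertion.
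\end{proof}

\end{document}
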